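\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\t{\vartheta}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\Seq{\mathcal{S}}
\def\Pu{\mathcal{P}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Local Mellin transforms and the zeros of holonomic sequences}
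\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubel asked whether the Skolem--Mahler--Lech theorem holds for the Taylor coefficients of solutions of linear differential equations with polynomial coefficients. We prove that it does, in every order and at all but finitely many points, for each equation which has no polynomial solution modulo infinitely many primes. This covers a Zariski open set of equations of any given order and degree, and every equation $y''=qy$ which is not globally nilpotent. The proof uses a $p$-adic local Mellin transform. By a different method, we show that for any linear difference equation the question reduces to the part of the equation defined over $\Qb$.
\end{abstract}

\maketitle

Keywords: Mellin transform; difference operator; Skolem--Mahler--Lech theorem; $p$-curvature

Mathematics Subject Classification 2020: 11B37, 12H10, 12H25

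\section{Introduction}

The local Mellin transforms of A.~Graham-Squire \cite{gs}, modelled on D.~Arinkin's local Fourier transforms \cite{arinkin}, turn a formal connection into a difference operator on the same vector space. R.~Garc\'ia L\'opez proved the corresponding stationary phase formula in \cite{garcia}, and M.~Herrad\'on Cueto treated regular singularities in \cite{herradon}. It is suggested in \cite{gs} that such transforms might be used to answer questions on difference equations by means of connections. We do this here for the problem of the zeros of a linear recurrence.

A sequence is \emph{holonomic} if it satisfies a nonzero linear recurrence with polynomial coefficients. We say that a sequence has the \emph{SML property} if its set of zeros is the union of a finite set and finitely many arithmetic progressions. By the theorem of Skolem, Mahler and Lech \cite{lech}, this holds in characteristic zero when the coefficients are constant. In 1983, L.~Rubel \cite[Problem 16]{rubel} asked whether it holds for the Taylor coefficients of solutions of linear differential equations, that is, for all holonomic sequences. M.~Wibmer showed in \cite{wibmer} that this is equivalent to a case of the dynamical Mordell--Lang conjecture.

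The statement is known with ``finite set'' weakened to ``set of density zero'' (\cite{bezivin}, \cite{methfessel}). Finiteness was obtained under special conditions on the coefficients by V.~Laohakosol \cite{lao} and by J.-P.~B\'ezivin and Laohakosol \cite{bl}. J.~Bell, S.~Burris and K.~Yeats proved it in \cite{bby} for recurrences whose first and last coefficients are nonzero constants. This hypothesis fails for the recurrence attached to an ordinary point of a differential equation of order $r$, whose leading coefficient is $(n+1)\cdots(n+r)$.

In this paper we first construct a local Mellin transform over the $p$-adic integers. When the $p$-curvature is invertible, it replaces the recurrence by one which has locally analytic coefficients and no singularities, so that Skolem's method applies. This gives our main result, which appears below as Theorem \ref{thmPoints} and Corollary \ref{corClasses}.

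\begin{theoremA}
Let $L=\sum_{i=0}^r a_i(z)\frac{d^i}{dz^i}$ with $a_i\in\C[z]$ and $a_r\neq0$, and put $\delta=\max_i(\deg a_i-i)$. Assume one of the following:
\begin{enumerate}
\item $L$ is defined over a number field and has no nonzero polynomial solution modulo infinitely many primes;
\item $\deg a_i<\deg a_0+i$ for $1\le i\le r$;
\item $r=2$, the Wronskian is algebraic, and $L$ is not globally nilpotent.
\end{enumerate}
Then at all but at most $\delta$ of the points $c\in\C$ with $a_r(c)\neq0$, the Taylor coefficients of every solution of $L$ have the SML property.
\end{theoremA}

At a given point, a test modulo a single prime is enough (Theorem \ref{thmPrime}). The test is passed by a set of density one among equations with integer coefficients.

We then use the formal classification of difference operators at infinity to prove a result which holds for every linear difference equation (Theorem \ref{thmDescent}). It shows that sporadic zeros can only come from the part of the equation defined over $\Qb$. The following consequence is contained in Theorem \ref{thmSL}.

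\begin{theoremB}
Let $A\in \mathrm{GL}_d(\C(s))$, $d\geq2$. Assume that the Galois group of $y(s+1)=A(s)y(s)$ contains $\mathrm{SL}_d$ and that the adjoint system is not defined over $\Qb$. Then each coordinate of a solution $(y(n))_{n\gg0}$ either vanishes identically or has finitely many zeros.
\end{theoremB}

We do not settle Rubel's question in full. Theorem A says nothing about its exceptional points, or about equations which have a solution modulo almost every prime, such as Picard--Fuchs equations.

\section{Connections and Difference Operators}

We write $\partial=d/dz$ and $\t=z\partial$. The set of zeros of a sequence $a$ is denoted by $Z(a)$.

\subsection{Differential operators modulo primes}

Let $L\in\C[z]\langle\partial\rangle$, and let $B\subset\C$ be a finitely generated ring containing its coefficients. The residue fields of the maximal ideals of $B$ are finite.

\begin{definition}\label{defInsoluble}
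$L$ is \emph{insoluble modulo primes} if the maximal ideals $\mathfrak m$ for which $L$ has no nonzero solution in $(B/\mathfrak m)[z]$ are Zariski dense in $\Spec B$. It is \emph{globally nilpotent} if its $p$-curvature is nilpotent at all maximal ideals in some dense open subset of $\Spec B$.
\end{definition}

Neither notion depends on $B$, since for finitely generated $B'\supset B$ the image of $\Spec B'$ contains a dense open subset of $\Spec B$. Over a number field, the first notion is condition (1) of Theorem A. A globally nilpotent operator has regular singularities and rational exponents \cite[Theorem 13.0]{katz}.

\subsection{Properties of difference operators}

Let $\Seq$ be the ring of complex sequences, two sequences being identified if they agree for large $n$. It contains $k=\C(s)$, and $\Aut(\C)$ acts on it termwise. A system $y(s+1)=A(s)y(s)$ with $A\in\mathrm{GL}_d(k)$ has a fundamental matrix $Y\in \mathrm{GL}_d(\Seq)$. We put $R=k[Y_{ij},1/\det Y]\subset\Seq$. The following facts are in \cite[Chapter 1 and Proposition 4.1]{vdps}; see also \cite[Sections 2 and 3]{wibmer}.

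\begin{proposition}\label{propPV}\mbox{}
\begin{enumerate}
\item $R$ is the Picard--Vessiot ring of the system. Its elements are holonomic, and it contains the coordinates of all solutions in $\Seq^d$.
\item For some $l\ge1$, $R$ is a product of $l$ domains of the same dimension, cut out by the indicator functions of the residue classes modulo $l$.
\item Let $G$ be the Galois group. Subquotients of tensor constructions on the system correspond to representations of $G$. If such a representation has kernel $H$, the corresponding Picard--Vessiot ring is $R^H$, and it has dimension $\dim G/H$. Every closed normal subgroup $H$ occurs in this way.
\end{enumerate}
\end{proposition}

\begin{definition}
A sequence is \emph{nondegenerate} if it does not vanish on any infinite arithmetic progression. It is \emph{arithmetic} if it is a $\C$-linear combination of holonomic sequences with algebraic terms.
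\end{definition}

An element of $R$ is nondegenerate if and only if it is not a zero divisor in $R$. One direction follows from (2). For the other, if $a$ vanishes on a progression then a product of shifts of $a$ is zero.

\subsection{Formal solutions}

Let $\Pu=\bigcup_m\C((s^{-1/m}))[\log s]$. Let $E$ be the multiplicative group of sequences
\[e(n)=(n!)^{\mu}\,\xi^n\exp(q(n))\,n^{\alpha},\]
where $\mu\in\Q$, $\xi\in\C^*$, $\alpha\in\C$, and $q$ is a linear combination of powers $n^\lambda$ with $\lambda\in\Q$, $0<\lambda<1$. We call $\xi$, $\alpha$ and the coefficients of $q$ the \emph{parameters} of $e$. The quotient $e(s+1)/e(s)$ has an expansion in $\Pu$ whose coefficients are polynomials over $\Q$ in the parameters. Solving the canonical form of a formal difference operator (\cite[Theorem 8]{praagman}, recalled in \cite[Section 2.4]{gs}; see also \cite[Chapter 6]{vdps}) gives the following.

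\begin{proposition}\label{propFormal}
For $A\in\mathrm{GL}_d(k)$ there are $e_1,\dots,e_d\in E$ and $\Psi\in\mathrm{GL}_d(\Pu)$ such that
\[A(s)\Psi(s)=\Psi(s+1)\,\diag\big(e_i(s+1)/e_i(s)\big).\]
\end{proposition}

We call the $e_i$ the \emph{exponentials} of the system. If $\sigma\in\Aut(\C)$, then $\sigma(A)$ has exponentials $e_i^\sigma$, obtained by applying $\sigma$ to the parameters. Finally, put
\[E_1=\{n^\beta:\beta\in\Q\},\qquad E_0=\{e\in E:|e|\in E_1\}.\]

\section{Definition of the $p$-adic local Mellin transform}\label{secMellin}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\pi$ and residue field $\F$. Enlarging $K$, we assume that $p\in\pi^2\OO$. Fix a monic polynomial $P\in\OO[t]$ with $P(0)=0$ whose reduction has all of its roots in $\F_p$.

\begin{definition}\label{defMellin}
A \emph{lattice of type $P$} is a finite free $\OO[[z]]$-module $\Lambda$ with an operator $\t$ such that $\t$ is additive, $\t(gx)=zg'x+g\t x$ for $g\in\OO[[z]]$ and $x\in\Lambda$, and $P(\t)\Lambda\subset z\Lambda$. Its \emph{local Mellin transform} is $\Lambda$, regarded as an $\OO[\t]$-module, with the operator
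\[\Phi:=z^{-1}P(\t):\Lambda\to\Lambda.\]
Put $\Lambda_h=(\pi,z^p)^h\Lambda$. We call $\Lambda$ \emph{invertible} if $\Phi$ induces a bijection of the finite set $\Lambda/\Lambda_1$.
\end{definition}

For $P=t$, a lattice is a connection without singularity and $\Phi=\partial$. In general we have
\begin{equation}\label{eqRelations}
\t z=z(\t+1),\quad \Phi\t=(\t+1)\Phi,\quad z\Phi=P(\t),\quad \Phi z=P(\t+1).
\end{equation}
Thus $\Phi$ is a difference operator in the variable $\t$. As in \cite{arinkin} and \cite{gs}, the transform keeps the underlying space and changes the variable. The next claim shows that $\Phi$ does act on $\Lambda/\Lambda_1$.

\begin{claim}\label{claimFiltration}
The operators $z$, $\t$ and $\Phi$ preserve each $\Lambda_h$. For $x\in\Lambda$ and $a,b\geq0$,
\begin{equation}\label{eqGraded}
\Phi(\pi^az^{pb}x)\equiv\pi^az^{pb}\,\Phi x \pmod{\Lambda_{a+b+1}}.
\end{equation}
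\end{claim}

\begin{proof}
The assertion is clear for $z$ and $\t$, and for $\Phi$ it follows from \eqref{eqGraded}. The difference of the two sides of \eqref{eqGraded} is zero if $b=0$. If $b\ge1$ it equals
\[\pi^az^{pb-1}\big(P(\t+pb)-P(\t)\big)x.\]
This lies in $p\pi^az^{p(b-1)}\Lambda\subset\Lambda_{a+b+1}$, because $p\in\pi^2\OO$.
\end{proof}

The following proposition says that the transform of an invertible lattice is a difference module without singularities on a neighbourhood of $\Z_p$. It explains the method, although only \eqref{eqGraded} is used later.

\begin{proposition}
Let $\Lambda$ be invertible of rank $r$, and let $m=\deg P$. Then $\Phi$ is bijective, and $\Lambda$ is free of rank $r/m$ over $\prod_{j=0}^{p-1}\OO[[\t-j]]$.
\end{proposition}

\begin{proof}
By \eqref{eqGraded}, $\Phi$ is surjective, hence bijective, on each finite set $\Lambda_h/\Lambda_{h+1}$. So it is bijective on $\Lambda$. Put $X=\t^p-\t$. By \eqref{eqRelations},
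\[z^p\Phi^p=\prod_{j=0}^{p-1}P(\t-j)\equiv X^m\pmod\pi.\]
Hence $X^m\Lambda_h\subset\Lambda_{h+1}$ and $\Lambda_1=(\pi,X^m)\Lambda$. So $\Lambda$ is a finite module over the $(\pi,X)$-adic completion of $\OO[\t]$, which is the ring in the statement. The sequence $\pi,X$ is regular on $\Lambda$, so each of the $p$ components of $\Lambda$ is free. They are permuted cyclically by $\Phi$, and their common rank is found from $\dim_\F\Lambda/\Lambda_1=pr$.
\end{proof}

We attach lattices to two kinds of operators.

\begin{definition}\label{defNormal}
An operator $L\in\OO[z]\langle\partial\rangle$ of order $r\ge1$ is in \emph{normal form} in the following cases.
\begin{enumerate}[(I)]
\item $L=\sum_{i=0}^r a_i(z)\partial^i$ with $a_r(0)\in\OO^*$. We take $P=t$, and $\Lambda$ is the quotient of $\OO[[z]]\langle\partial\rangle$ by the left ideal generated by $L$.
\item $L=z^{-1}P(\t)+\sum_{i\ge0}z^iQ_i(\t)$, where $P$ is as above, $\deg P=r$, $\deg Q_i\le r$, and $P(n)\ne0$ for all integers $n\geq1$. Here $\Lambda$ is the quotient of $\OO[[z]]\langle\t\rangle$ by the left ideal generated by $zL$.
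\end{enumerate}
\end{definition}

In both cases $\Lambda$ is free of rank $r$ and is of type $P$; in case (II) this is because $\Lambda/z\Lambda=\OO[\t]/(P)$. The operator $L$ is a polynomial in $z$, $\t$, $\Phi$, and it kills the class $x_0\in\Lambda$ of $1$.

\section{Lemmas}

\subsection{Lemmas on lattices}

The use of Mahler series in the first lemma follows \cite{bell} and \cite{poonen}.

\begin{lemma}[Interpolation Lemma]\label{lemInterpolation}
Let $\Lambda$ be invertible. There is an $N\geq1$ with the following property. For every $x\in\Lambda$ and every $\OO$-linear map $\ell:\Lambda/z\Lambda\to K$, the function $m\mapsto\ell(\Phi^{Nm}x)$ on the nonnegative integers is given by a power series which converges on the closed unit disk.
\end{lemma}

\begin{proof}
Choose $N$ such that $T=\Phi^N$ is the identity on $\Lambda/\Lambda_1$. By \eqref{eqGraded},
\[(T-1)\Lambda_h\subset\Lambda_{h+\nu}\quad\text{for all }h,\]
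with $\nu=1$. We have $T^p-1\in(T-1)^p+p(T-1)\Z[T]$, so replacing $N$ by $pN$ increases $\nu$. We may therefore assume that $|\pi|^\nu\le|p|^2$.

Rescale $\ell$ so that it takes values in $\OO$. Then $\ell(\Lambda_h)\subset\pi^h\OO$, so $c_h=\ell((T-1)^hx)$ satisfies $|c_h|\le|p|^{2h}$. Now
\[\ell(T^mx)=\sum_{h\ge0}\frac{c_h}{h!}\,m(m-1)\cdots(m-h+1),\]
and $|c_h/h!|\le|p|^h$. So the series converges in the Tate algebra $K\langle m\rangle$.
\end{proof}

\begin{lemma}[Invertibility Lemma]\label{lemInvertible}
Let $L$ be in normal form. If $L$ is injective on $\F[z]/(z^p)$, then its lattice $\Lambda$ is invertible.
\end{lemma}

\begin{proof}
In this proof a module is an $\F$-vector space with operators $z,\t,\Phi$ satisfying \eqref{eqRelations}. Both $\F[z]$ and $\overline\Lambda=\Lambda/\Lambda_1$ are modules, and $x_0$ generates $\overline\Lambda$. By \eqref{eqRelations}, $z^p$ and $\Phi^p$ commute with all three operators.

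Suppose that $\Phi$ is not surjective on $\overline\Lambda$. Let $V$ be a simple quotient of $\overline\Lambda/\Phi^p\overline\Lambda$. The image of $x_0$ in $V$ is nonzero, so $L$ is not injective on $V$.

The kernel of $\Phi$ on $V$ is nonzero, is stable under $\t$, and is killed by $P(\t)=z\Phi$. So it contains a vector $v\ne0$ with $\t v=jv$, where $0\le j<p$ and $P(j)=0$ in $\F$. We have $\t z^iv=(j+i)z^iv$, and $\Phi z^iv=P(j+i)z^{i-1}v$ for $i\geq1$. The subspace $z^j\F[z]$ is a submodule of $\F[z]$, and these formulas show that $z^{j+i}\mapsto z^iv$ is a morphism from it onto $V$. This morphism kills $z^{j+p}\F[z]$. Hence $V$ is a subquotient of $\F[z]/(z^{2p})$.

Since $L$ commutes with $z^p$ and is bijective on $\F[z]/(z^p)$, it is bijective on $\F[z]/(z^{2p})$. It is therefore bijective on $V$, a contradiction.
\end{proof}

\subsection{Lemmas on reduction modulo $p$}

An operator $L\in\F[z]\langle\partial\rangle$ is an endomorphism of the free $\F[z^p]$-module $\F[z]$. Write its determinant as $\Delta(z^p)$, with $\Delta\in\F[X]$.

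\begin{lemma}\label{lemDelta}\mbox{}
\begin{enumerate}
\item $\Delta\neq0$ if and only if $L$ has no nonzero solution in $\F[z]$.
\item For $c\in\F$, $L$ is injective on $\F[z]/((z-c)^p)$ if and only if $\Delta(c^p)\ne0$.
\item Let $\delta\ge0$, and suppose that $Lz^n=\chi(n)z^{n+\delta}+{}$terms of lower degree for all $n\ge0$. Then $\deg\Delta\le\delta$, and the coefficient of $X^\delta$ in $\Delta$ is $\pm\prod_{j=0}^{p-1}\chi(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear, and the second holds because $(z-c)^p=z^p-c^p$. For the third, write $Lz^j=\sum_{i=0}^{p-1}m_{ij}(z^p)z^i$ for $0\le j<p$. Then $p\deg m_{ij}\le j+\delta-i$, so every term of $\det(m_{ij})$ has degree at most $\delta$. Equality is possible only for the permutation $i\equiv j+\delta\pmod p$.
\end{proof}

\begin{lemma}\label{lemEmbedding}
Let $B\subset\C$ be a finitely generated ring. After inverting one nonzero element of $B$, every reduction map $B\to B/\mathfrak m$ at a maximal ideal lifts to an injection of $B$ into the ring of Witt vectors $W(B/\mathfrak m)$.
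\end{lemma}

\begin{proof}
After localizing, $B$ is \'etale over a polynomial ring $\Z[t_1,\dots,t_h]$. Each residue class in $W(B/\mathfrak m)$ is uncountable, so the residues of the $t_i$ have algebraically independent lifts. By Hensel's lemma this choice extends to $B$. The kernel meets $\Z[t_1,\dots,t_h]$ trivially, and $B$ is a domain algebraic over this ring. So the kernel is zero.
\end{proof}

\subsection{Lemmas on asymptotic expansions}

A sequence has \emph{expansion} $\varphi\in\Pu$ if, for every $N$, it differs by $O(n^{-N})$ from all sufficiently long truncations of $\varphi$. Expansions are compatible with sums, products and the shift. A sequence with nonzero expansion is asymptotic to $cn^\beta(\log n)^j$ for some $c\neq0$, $\beta\in\Q$ and $j\geq0$. We call a sequence \emph{flat} if its expansion is zero.

The next lemma is classical (\cite{bt}, \cite{immink}). For sequences the proof is short, so we include it.

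\begin{lemma}\label{lemLift}
In the notation of Proposition \ref{propFormal}, for each $i$ there is a solution $y\in\Seq^d$ such that $y/e_i$ has the $i^{\text{th}}$ column of $\Psi$ as its expansion.
\end{lemma}

\begin{proof}
Truncating $\Psi$ at an order which grows slowly with $n$ gives a matrix $\Psi_0(n)$ with expansion $\Psi$. Its inverse has polynomial growth. Put $g_j=e_j/e_i$ and $y=e_i\Psi_0w$. The system becomes
\[w(n+1)=\big(\diag(g_j(n+1)/g_j(n))+\varepsilon(n)\big)w(n),\]
with $\varepsilon$ flat. From the form of the elements of $E$, each $j$ satisfies one of two conditions. Either $|g_j(n)/g_j(m)|\le m^C$ for some $C$ and all $m\ge n\gg0$; or $|g_j|$ is eventually decreasing and $g_j(n)/g_j(\lceil n/2\rceil)$ is flat. In these two cases, respectively, impose for $n\ge n_0$ the equations
\begin{align*}
w_j(n)&=\delta_{ij}-\sum_{m\ge n}\frac{g_j(n)}{g_j(m+1)}\big(\varepsilon(m)w(m)\big)_j,\\
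w_j(n)&=\sum_{n_0\le m<n}\frac{g_j(n)}{g_j(m+1)}\big(\varepsilon(m)w(m)\big)_j.
\end{align*}
For large $n_0$ the right sides define a contraction on bounded sequences. Its fixed point solves the system. The first sum is flat, and so is the second, as one sees by splitting it at $n/2$. Thus $w_j-\delta_{ij}$ is flat for every $j$.
\end{proof}

Fix a nonprincipal ultrafilter $\mathfrak u$ on the nonnegative integers, and put
\[I=\{a\in\Seq: Z(a)\in\mathfrak u\}.\]
This is a prime ideal, and it is stable under $\Aut(\C)$.

\begin{definition}
The \emph{defect} of a Picard--Vessiot ring $R\subset\Seq$ is
\[\df R=\dim R-\dim R/(I\cap R).\]
\end{definition}

By Proposition \ref{propPV}(2), $\df R>0$ if and only if $I$ contains a nondegenerate element of $R$. Also $\df\sigma(R)=\df R$ for $\sigma\in\Aut(\C)$.

\begin{lemma}\label{lemAdditive}
For Picard--Vessiot rings $R_1,R_2\subset\Seq$, the rings $R_1R_2$ and $R_1\cap R_2$ are Picard--Vessiot rings, and
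\[\df(R_1R_2)\ge\df R_1+\df R_2-\df(R_1\cap R_2).\]
\end{lemma}

\begin{proof}
The ring $R=R_1R_2$ belongs to the direct sum of the two systems. Write $R_i=R^{H_i}$. Then $H_1\cap H_2=1$ and $R_1\cap R_2=R^{H_1H_2}$. Hence
\[\dim R=\dim R_1+\dim R_2-\dim(R_1\cap R_2).\]
For the images of these rings in the domain $\Seq/I$, the same formula holds with ``$\le$'' in place of ``$=$'', by additivity of transcendence degree. Subtracting gives the result.
\end{proof}

The proof of the next lemma resembles that of Abhyankar's inequality for valuations.

\begin{lemma}[Defect Lemma]\label{lemDefect}
Let $R$ be the Picard--Vessiot ring of a system whose exponentials generate $\Gamma\subset E$. Then $\df R$ is at most the rank $\rho$ of $\Gamma\cap E_0$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the quotient of the group ring $\Pu[E]$ in which $n^\beta\in E_1$ is identified with $s^\beta\in\Pu$. It is a difference ring graded by $E/E_1$, and each graded piece is free of rank one over $\Pu$. The matrix $\widehat Y=\Psi\diag(e_i)$ is a fundamental matrix over $\mathcal U$. The quotient of $k[\widehat Y_{ij},1/\det\widehat Y]$ by a maximal difference ideal is a Picard--Vessiot ring, so it is isomorphic to $R$. Therefore $\widehat Y$ has $g=\dim R$ entries $\hat y_1,\dots,\hat y_g$ which are algebraically independent over $k$. Let $y_1,\dots,y_g\in R$ be the corresponding entries of the solutions given by Lemma \ref{lemLift}. They are nonzero for large $n$.

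Each $\hat y_i$ is homogeneous. Sending $m\in\Z^g$ to the degree of the monomial $\hat y^m$ defines a homomorphism $\gamma:\Z^g\to E/E_1$. Put $\Sigma_1=\ker\gamma$ and $\Sigma_0=\gamma^{-1}(E_0/E_1)$. The group $\Sigma_0/\Sigma_1$ has rank at most $\rho$. So there is a subgroup $\Sigma\subset\Z^g$ of rank at least $g-\rho$ with $\Sigma\cap\Sigma_0=\Sigma_1$.

Consider a finite sum $a=\sum_{m\in\Sigma}c_my^m$, with $c_m\in k$ not all zero. Multiply it by a monomial to clear negative exponents, and group the terms according to $\gamma(m)$. Since the $\hat y_i$ are algebraically independent, each group which occurs is an element $e\in E$ times a sequence with nonzero expansion. So it is asymptotic to $c\,e(n)n^\beta(\log n)^j$, with $c\neq0$ and $\beta\in\Q$. For two different groups we have $e/e'\notin E_0$, and hence their quotient tends to $0$ or to $\infty$. One group therefore dominates all the others, and $a(n)\ne0$ for large $n$.

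Thus the $y^m$, $m\in\Sigma$, are linearly independent over $k$ in the fraction field of $R/(I\cap R)$. This field therefore has transcendence degree at least $g-\rho$.
\end{proof}

\subsection{Lemmas on conjugate systems}

\begin{lemma}\label{lemConjugates}
Let $A\in\mathrm{GL}_d(k)$ have exponentials $e_1,\dots,e_d$, and let $N\ge1$. There are a field $\Omega\supset\Qb$ containing the coefficients of $A$, and $\sigma_1,\dots,\sigma_N\in\Aut(\C/\Qb)$, such that
\begin{enumerate}
\item the fields $\sigma_1\Omega,\dots,\sigma_N\Omega$ are linearly disjoint over $\Qb$;
\item the group generated by all the $e_i^{\sigma_j}$ meets $E_0$ in a group of rank at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset\C$ be a smooth finitely generated $\Qb$-algebra containing the coefficients of $A$ and the parameters of the $e_i^{\pm1}$. Let $\Omega$ be its fraction field. The set $X$ of $\Qb$-homomorphisms $B\to\C$ is a connected complex manifold. Let $\Gamma$ be the group generated by the $e_i$. For $\gamma\in\Gamma$ and $x\in X$, let $\gamma^x$ be obtained by applying $x$ to the parameters.

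Let $\gamma_1,\dots,\gamma_N\in\Gamma$, and suppose that one of them has a transcendental parameter. Such a parameter is a nonconstant holomorphic function on $X$. So the condition $\prod_j\gamma_j^{x_j}\in E_0$ forces a nonconstant real analytic function on $X^N$, of the form $\sum_j\log|\xi_j(x_j)|$ or $\sum_j\operatorname{Re}c_j(x_j)$, to take a rational value. It therefore holds only on a set of measure zero. There are countably many tuples $(\gamma_j)$. The points of $X^N$ at which $B^{\otimes N}\to\C$ is not injective also form a set of measure zero.

Choose $(x_j)$ outside all these sets, and extend $x_j$ to $\sigma_j\in\Aut(\C)$. Then (1) holds. If $\prod_j\gamma_j^{\sigma_j}\in E_0$, then all the $\gamma_j$ have algebraic parameters, so the product lies in $\Gamma$. This gives (2).
\end{proof}

\begin{lemma}\label{lemArithmetic}
Let $\Omega_1,\Omega_2\subset\C$ be linearly disjoint extensions of $\Qb$. Let $R_i$ be the Picard--Vessiot ring over $k$ of a system with coefficients in $\Omega_i(s)$. If $a\in R_1\cap R_2$, then $ha$ is arithmetic for some nonzero $h\in\C[s]$.
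\end{lemma}

\begin{proof}
The $i^{\text{th}}$ system has a fundamental matrix with values in $\Omega_i$. So for suitable $h$ and for $i=1,2$, the sequence $ha$ is a $\C$-linear combination of sequences with values in $\Omega_i$. Its terms then lie in $W_1\cap W_2$, where $W_i\subset\C$ is a finite-dimensional $\Omega_i$-subspace.

Choose a basis of the span of $W_1+W_2$ over the field $\Omega_1\Omega_2$. Scale it so that generators of $W_1$ and $W_2$ have coordinates in the ring $\Omega_1\otimes_{\Qb}\Omega_2$. There are finite-dimensional $\Qb$-subspaces $U_i\subset\Omega_i$ such that the elements of $W_1$ have coordinates in $\Omega_1\otimes U_2$, and those of $W_2$ have coordinates in $U_1\otimes\Omega_2$. The intersection of these two spaces is $U_1\otimes U_2$. Hence $W_1\cap W_2$ is finite-dimensional over $\Qb$.

We may thus write $ha=\sum_i c_ib_i$, where the $c_i\in\C$ are linearly independent over $\Qb$ and the $b_i$ have algebraic terms. Since the fixed field of $\Aut(\C/\Qb)$ is $\Qb$, there are $\tau_j$ in this group with $\det(\tau_jc_i)\ne0$. So each $b_i$ is a linear combination of the holonomic sequences $\tau_j(ha)$, and is holonomic.
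\end{proof}

\section{Zeros of holonomic sequences}\label{secStatements}

We now state the results. Their proofs occupy Section \ref{secProofs}.

\subsection{Taylor coefficients at a given point}

We keep the notation of Section \ref{secMellin}.

\begin{theorem}\label{thmPrime}
Let $L$ be in normal form, and assume that $L$ has no nonzero solution in $\F[z]/(z^p)$. Let $f=\sum f_nz^n\in K[[z]]$ be a solution of $L$, and put
\[b_n=P(1)\cdots P(n)f_n.\]
There is an $N\ge1$ such that each function $m\mapsto b_{j+Nm}$ is given by a power series converging on the closed unit disk. In particular, $(f_n)$ has the SML property.

If the field generated by the coefficients of $L$ is also embedded in $\C$, then the coefficients of every solution in $\C[[z]]$ have the SML property.
\end{theorem}

\begin{remark}
In case (I) we have $b_n=f^{(n)}(0)$. A related criterion, for the $p$-adic continuity of the derivatives of an exponential, is due to A.~O'Desky and D.~H.~Richman \cite[Theorem 3.2]{odesky}.
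\end{remark}

\begin{Example}
Since $\partial^2=0$ on $\F_2[z]$, the theorem applies with $p=2$ to every equation $a_2y''+a_0y=0$ over $\Z[z]$ with $a_0(0)a_2(0)$ odd. One such equation is $(1-z+2z^2)y''=y$. Its two finite singular points have the same absolute value, and their quotient is not a root of unity, so there is no dominant term in the asymptotics of the coefficients.
\end{Example}

\subsection{Taylor coefficients at almost all points}

\begin{theorem}\label{thmPoints}
Let $L=\sum_{i=0}^r a_i\partial^i\in\C[z]\langle\partial\rangle$ have order $r\ge1$ and be insoluble modulo primes. Put $\delta=\max_i(\deg a_i-i)$. At all but at most $\delta$ of the points $c$ with $a_r(c)\ne0$, the Taylor coefficients of every solution have the SML property.
\end{theorem}

\begin{corollary}\label{corClasses}
Theorem \ref{thmPoints} applies to $L$ in each of the following cases.
\begin{enumerate}
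\item The indicial polynomial of $L$ at some point of $\mathbb P^1$ is constant. At infinity this means that $\deg a_i<\deg a_0+i$ for $i\ge1$.
\item $L$ is defined over a number field, and at some point rational over that field its indicial polynomial is irreducible of degree at least $2$.
\item $r=2$, the Wronskian is algebraic, and $L$ is not globally nilpotent. The last condition holds if $L$ has an irregular singularity or an irrational exponent.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{corDensity}
Fix $r\geq1$ and $m\ge0$. Order the operators $\sum_{i=0}^ra_i\partial^i$, with $a_i\in\Z[z]$ and $\deg a_i\le m$, by the largest absolute value of their coefficients. For a set of operators of density one, the origin is an ordinary point and the Taylor coefficients there of all solutions have the SML property.
\end{corollary}

Case (II) of Theorem \ref{thmPrime} applies to recurrences of Ap\'ery's type.

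\begin{corollary}\label{corApery}
Let $a,b,c\in\C$, $u_{-1}=0$, $u_0=1$, and
\[(n+1)^2u_{n+1}=(an^2+an+b)u_n-cn^2u_{n-1}.\]
If $L=\partial(z-az^2+cz^3)\partial+cz-b$ is not globally nilpotent, then $(u_n)$ has the SML property. If $a,b,c\in\Z$, it is also sufficient that $p^2$ divide the denominator of $u_p$ for one prime $p$.
\end{corollary}

\subsection{Arbitrary difference equations}

\begin{theorem}\label{thmDescent}
Let $R\subset\Seq$ be the Picard--Vessiot ring of a linear difference system over $\C(s)$. For every nondegenerate $a\in R$ there is a nondegenerate arithmetic $b\in R$ such that $Z(a)\setminus Z(b)$ is finite. In particular, if the arithmetic elements of $R$ have the SML property, then all elements of $R$ have it.
\end{theorem}

The \emph{adjoint system} of $A$ is the system with matrix $A\otimes{}^tA^{-1}$. We say that it is defined over $\Qb$ if it is isomorphic to a system with coefficients in $\Qb(s)$.

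\begin{theorem}\label{thmSL}
Let $A\in\mathrm{GL}_d(k)$, $d\ge2$, have Galois group containing $\mathrm{SL}_d$. Assume that either
\begin{enumerate}
\item the adjoint system is not defined over $\Qb$, or
\item the adjoint system has $d$ pairwise non-isomorphic conjugates under automorphisms of $\C$ which permute the exponentials of $A$.
\end{enumerate}
Then every nonzero coordinate of a solution in $\Seq^d$ has finitely many zeros.
\end{theorem}

\section{Proof of theorems}\label{secProofs}

\subsection*{Outline}

For Theorem \ref{thmPrime} we identify $b_n$ with the value of a linear form on $\Phi^nx_0$. Theorem \ref{thmPoints} follows because the degree of $\Delta$ is bounded independently of $p$. For Theorem \ref{thmDescent} we use the fact that all conjugates of a sequence have the same zeros. Each independent conjugate would raise the defect by one, whereas the Defect Lemma keeps it bounded.

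\subsection{Proof of Theorem \ref{thmPrime}}

\begin{proof}
The lattice $\Lambda$ of $L$ is invertible by Lemma \ref{lemInvertible}. Since $Lf=0$, there is an $\OO[[z]]$-linear map $u:\Lambda\to K[[z]]$ which commutes with $\t$ and sends $x_0$ to $f$. Let $\ell(x)$ be the constant term of $u(x)$. Then $\ell$ vanishes on $z\Lambda$.

If $u(x)=\sum c_nz^n$, then $u(\Phi x)=\sum P(n)c_nz^{n-1}$. It follows that
\[\ell(\Phi^nx_0)=P(1)\cdots P(n)f_n=b_n.\]
Lemma \ref{lemInterpolation}, applied to $x=\Phi^jx_0$, gives the first assertion. By Strassman's theorem, a nonzero power series converging on the closed unit disk has finitely many zeros in it. So on each residue class modulo $N$, the sequence $(b_n)$ either vanishes identically or has finitely many zeros. It has the same zeros as $(f_n)$.

Let $k_0$ be the field generated by the coefficients of $L$. The space of power series solutions is finite-dimensional and is defined over $k_0$. So a complex solution has the form $\sum_i c_ig_i$, where the $g_i\in k_0[[z]]$ are solutions and the $c_i\in\C$ are linearly independent over $k_0$. Its set of vanishing coefficients is the intersection of those of the $g_i$. A finite intersection of sets of the required form is again of that form.
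\end{proof}

\subsection{Proof of Theorem \ref{thmPoints}}

\begin{proof}
Since $L$ does not kill the constants, $\delta\ge0$. Let $c_0,\dots,c_\delta$ be distinct points with $a_r(c_i)\ne0$. We must show that the conclusion holds at one of them.

Enlarge $B$ so that it contains all $c_i$, $1/a_r(c_i)$ and $1/(c_i-c_j)$ for $i\neq j$, and satisfies Lemma \ref{lemEmbedding}. Choose $\mathfrak m$ such that $L$ has no nonzero solution in $(B/\mathfrak m)[z]$. By Lemma \ref{lemDelta}, $\Delta$ is nonzero of degree at most $\delta$. The residues of the $c_i^p$ are distinct, so $\Delta(c_i^p)\ne0$ for some $i$.

Embed $B$ in a ring $\OO\supset W(B/\mathfrak m)$ by Lemma \ref{lemEmbedding}, and move $c_i$ to the origin. Then $L$ is in normal form (I), and it is injective on $\F[z]/(z^p)$. Theorem \ref{thmPrime} applies.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{corClasses}]
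Let $\chi$ be the indicial polynomial at a point $c$. Thus $\chi(n)$ is the lowest coefficient of $L(z-c)^n$, or the highest coefficient of $Lz^n$ if $c=\infty$, regarded as a polynomial in $n$. Suppose that $L$ has a nonzero polynomial solution modulo $\mathfrak m$. Then the order of this solution at $c$, or its degree if $c=\infty$, is a root of $\chi$ modulo $\mathfrak m$.

In case (1) this is impossible whenever the nonzero constant $\chi$ is not in $\mathfrak m$. In case (2), the Galois group of $\chi$ is transitive, so it contains an element which fixes no root. By Chebotarev's theorem, $\chi$ has no root modulo infinitely many primes.

In case (3), the trace of the $p$-curvature is the $p$-curvature of the Wronskian equation. It vanishes for all $\mathfrak m$ in a dense open set. If $L$ has a nonzero solution modulo such an $\mathfrak m$, then its $p$-curvature is a singular $2\times2$ matrix of trace zero, and so is nilpotent. By hypothesis, the $\mathfrak m$ at which it is not nilpotent are dense.
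\end{proof}

\begin{proof}[Proof of Corollary \ref{corDensity}]
Call an operator over $\F_p$ bad if $a_r(0)\Delta(0)=0$. The operators with $a_r=0$ or $\deg a_0<m$ form a proportion at most $2/p$. The remaining ones form a set stable under the translations $z\mapsto z+c$, $c\in\F_p$. For each of them $\Delta$ has degree exactly $m$, by Lemma \ref{lemDelta}(3). So at most $2m$ of its $p$ translations give a bad operator.

The proportion of bad operators is therefore at most $(2m+2)/p$. By Theorem \ref{thmPrime}, this bounds the upper density of the exceptions. Now let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corApery}]
The series $\sum u_nz^n$ is killed by
\[L=z^{-1}\t^2-a\t(\t+1)-b+cz(\t+1)^2,\]
which has the form (II) with $P=t^2$. Its Wronskian is $1/(z-az^2+cz^3)$. If $L$ is not globally nilpotent, the proof of Corollary \ref{corClasses} shows that $\Delta\ne0$ for a dense set of maximal ideals of $\Z[a,b,c]$. By Lemma \ref{lemDelta}(3) with $\delta=1$ and $\chi(n)=c(n+1)^2$, the polynomial $\Delta$ is constant. So $\Delta(0)\ne0$, and Lemma \ref{lemEmbedding} and Theorem \ref{thmPrime} apply.

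Now let $a,b,c\in\Z$. By the recurrence, a solution in $\F_p[z]/(z^p)$ is a multiple of the reduction of $g=\sum_{n<p}u_nz^n$. We have $Lg\equiv-p^2u_pz^{p-1}\pmod{z^p}$. So there is no nonzero solution when $p^2u_p$ is a $p$-adic unit.
\end{proof}

\subsection{Proof of Theorem \ref{thmDescent}}

\begin{proof}
Suppose that there is no such $b$. The nondegenerate arithmetic elements $b$ of $R$ are closed under multiplication. So the sets $Z(a)\setminus Z(b)$ are infinite and are closed under finite intersection. Choose a nonprincipal ultrafilter $\mathfrak u$ containing them all. Then $a\in I$, so $\df R\geq1$, while $I$ contains no nondegenerate arithmetic element of $R$.

Let the system have rank $d$. Take $\sigma_1,\dots,\sigma_{d+1}$ as in Lemma \ref{lemConjugates}, and put $R_j=\sigma_j(R)$. For $j\geq2$ let
\[S_j=R_j\cap(R_1\cdots R_{j-1}).\]
If $\df S_j>0$, then $I\cap S_j$ contains a nondegenerate element $x$. By Lemma \ref{lemArithmetic}, we may multiply $x$ by a nonzero polynomial so that it becomes arithmetic. Then $\sigma_j^{-1}(x)$ is a nondegenerate arithmetic element of $I\cap R$, which is impossible. Hence $\df S_j=0$ for all $j$, and Lemma \ref{lemAdditive} gives
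\[\df(R_1\cdots R_{d+1})\ge d+1.\]
On the other hand, this defect is at most $d$, by Lemmas \ref{lemDefect} and \ref{lemConjugates}(2). This contradiction proves the first assertion.

For the second, a nondegenerate sequence with the SML property has finitely many zeros. So the hypothesis implies that every nondegenerate element of $R$ has finitely many zeros. An arbitrary element of $R$ becomes nondegenerate after adding the indicator functions of those classes modulo $l$ on which it vanishes. It therefore has the SML property.
\end{proof}

\subsection{Proof of Theorem \ref{thmSL}}

\begin{proof}
Let $R$ be the Picard--Vessiot ring of the adjoint system. Its group is $\mathrm{PGL}_d$, which is connected, so $R$ is a domain. The adjoint system is the sum of a trivial module and a simple module $M$, which corresponds to the Lie algebra of the group.

Suppose that a nonzero coordinate $y$ of a solution has infinitely many zeros. The products of $y$ with the entries of $Y^{-1}$ lie in $R$, and they are not all zero. So $R$ contains a nondegenerate element $a$ with infinitely many zeros.

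\smallskip
\noindent\textbf{Case One.} By Theorem \ref{thmDescent}, $R$ contains a nonzero arithmetic element $b$ with infinitely many zeros. In particular $b\notin k$. The $k$-span of the shifts of $b$ is thus a nontrivial difference module. It corresponds to a nontrivial representation of $\mathrm{PGL}_d$, and such a representation is faithful. So $M$ is a subquotient of a tensor construction on this module.

Since $b$ satisfies a recurrence over $\Qb(s)$, it follows that $M$ is a composition factor of a module defined over $\Qb(s)$. A simple module over $\Qb(s)$ remains simple over $\C(s)$, because a proper submodule could be specialized. So $M$ is defined over $\Qb$, contrary to (1).

\smallskip
\noindent\textbf{Case Two.} Let $R_1,\dots,R_d$ be the Picard--Vessiot rings of the $d$ conjugates. They are distinct, since $R$ determines $M$ as the module attached to the Lie algebra of its group.

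We show by induction that $R_1\cdots R_j$ has group $\mathrm{PGL}_d^{\,j}$. Since $\mathrm{PGL}_d$ is simple, $R_{j+1}\cap(R_1\cdots R_j)$ is either $k$ or $R_{j+1}$. Every surjection $\mathrm{PGL}_d^{\,j}\to\mathrm{PGL}_d$ has the same kernel as one of the projections. So the second possibility would give $R_{j+1}=R_i$ for some $i\le j$. The intersection is therefore $k$, and the induction continues.

Choose $\mathfrak u$ containing $Z(a)$. Each $R_j$ has positive defect, so $\df(R_1\cdots R_d)\ge d$ by Lemma \ref{lemAdditive}. But all $d$ systems have the exponentials $e_i/e_j$, which generate a group of rank at most $d-1$. This contradicts Lemma \ref{lemDefect}.
\end{proof}

\end{document}
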